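# A short proof that biharmonic hypersurfaces with constant scalar curvature have constant mean curvature

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fu and Hong proved that a biharmonic hypersurface with constant scalar curvature in a space form has constant mean curvature, provided it has at most six distinct principal curvatures. We give a short elementary proof that also removes the restriction on the principal curvatures. The proof is local and uses no polynomial elimination.

## 1. Introduction

Let $M^n$, $n\ge2$, be a connected hypersurface in a space form of curvature $c$. Fix a unit normal, and let $A$ be the shape operator, $H=\frac1n\operatorname{tr}A$ the mean curvature and $R$ the scalar curvature. We write $\Delta=\operatorname{div}\nabla$. By the standard characterization (see [Ou]), $M$ is *biharmonic* if and only if

$$
\Delta H=(|A|^2-nc)H,\qquad 2A\nabla H+nH\nabla H=0. \tag{1}
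$$

(For curves, the second equation already makes $H$ constant.)

**Theorem.** *A biharmonic hypersurface with constant scalar curvature in a space form has constant mean curvature. Consequently, it is minimal, or else $c>0$ and $|A|^2=nc$.*

### Previous results

Fu and Hong [FH, Theorem 1.1] proved this for hypersurfaces with at most six distinct principal curvatures. Their proof starts from the theorem for three principal curvatures ([Fu]; see also [AFO]). It then uses five power-sum identities, a Vandermonde argument, a case analysis of the connection coefficients, and an elimination ending in a polynomial of degree 47.

For $c\le0$ more is now known: every biharmonic hypersurface is minimal. This was proved in 2026 by Fu, Hong and Yang [FHY] and by Wang [Wa]. The paper [FHY] credits an earlier proof for $c=0$ to Abraham.

For $c>0$, Balmuş, Montaldo and Oniciuc [BMO] conjectured that $H$ is always constant. Besides [FH], the closest results we know give constant $H$ in the unit sphere in each of these cases:

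- $n\le5$ (see [GLV, FHZ] and the references there);
- $M$ is compact and $R$ is constant (Maeta and Ou [MO]);
- at some point $H^2\ge \frac{4(n-1)}{n(n+8)}$, or $n\ge5$ and at some point $R\ge\frac{n(n^2+10n-20)}{n+8}$ ([FHY]; see also [Wa]).

None of these contains the spherical case of the Fu–Hong theorem. To our knowledge, the original proof has remained the only one for that case.

### What is new

We prove the Fu–Hong theorem for every $c$, using only (1), the Gauss and Codazzi equations, and basic ODE theory. Multiplicities of principal curvatures play no role, and no earlier rigidity theorem is used. The statement itself appears to be new for noncompact hypersurfaces of spheres with more than six distinct principal curvatures.

Along a gradient line of $H$, the curvatures solve a polynomial ODE, which we continue to its maximal interval. Constant scalar curvature quickly forces $H$ to be bounded there. The main new point is that, for $c>0$, this interval can replace a compact manifold in a Bochner argument.

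### Credit for ideas

The ODE appears in [KU, FH], and its matrix form in [Wa]. Continuation to the maximal interval is the method of [FHY, Wa]. The identities (6) and (7) below appear in [FHY]. Lemma 1 is a short variant, for constant $R$, of a monotonicity argument there, which its authors trace to Abraham. Bochner's formula was applied to the compact case in [MO], and our function $P$ is of the type used by Weinberger [We]. Everything we need from these sources is proved below.

## 2. Reduction to an ODE

Suppose that $R$ is constant and $H$ is not. Put $\lambda=-nH/2$. The Gauss equation gives $|A|^2=4\lambda^2+K$, where $K=n(n-1)c-R$ is constant. On the nonempty open set where $\nabla\lambda\ne0$, put $e=\nabla\lambda/|\nabla\lambda|$. Then (1) becomes

$$
Ae=\lambda e,\qquad \Delta\lambda=f(\lambda),\qquad\text{where } f(s)=4s^3+(K-nc)s .
$$

For $X\perp e$ we have $X(\lambda)=0$, so the Codazzi equation gives

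$$
(\nabla_eA)X=(\nabla_XA)e=(\lambda-A)\nabla_Xe. \tag{2}
$$

*The integral curves of $e$ are geodesics.* Let $Z=\nabla_ee$, so $Z\perp e$. The image of $\lambda-A$ is orthogonal to $e$. By (2), the symmetric operator $\nabla_eA$ therefore preserves $e^\perp$, and so $(\nabla_eA)e=e(\lambda)e+(\lambda-A)Z$ is a multiple of $e$. Hence $AZ=\lambda Z$. Differentiating this along $e$, and then using (2) with $X=Z$, we get

$$
e(\lambda)|Z|^2=\langle(\nabla_eA)Z,Z\rangle=\langle\nabla_Ze,(\lambda-A)Z\rangle=0 .
$$

Thus $Z=0$.

Fix an integral curve of $e$ with arclength $t$, and let a prime denote differentiation along it. The bundle $e^\perp$ is parallel along the curve. It carries two symmetric operators: $B=A|_{e^\perp}$, and the shape operator $TX=-\nabla_Xe$ of the level sets of $\lambda$. For $X\perp e$, the curvature tensor of $M$ satisfies

$$
\operatorname{Rm}(X,e)e=-\nabla_e\nabla_Xe-\nabla_{[X,e]}e=(T'-T^2)X .
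$$

So (2) and the Gauss equation give

$$
B'=(B-\lambda)T,\qquad T'=T^2+\lambda B+c .
$$

Since $B'$ is symmetric, $B$ and $T$ commute. Choose a parallel orthonormal frame that diagonalizes both at $t=0$. With $\lambda(t)$ regarded as given, this matrix system has a diagonal solution with the same initial values. By uniqueness, $B=\operatorname{diag}(k_i)$ and $T=\operatorname{diag}(w_i)$ near $t=0$, where $1\le i\le n-1$. As $\operatorname{tr}A=-2\lambda$, we obtain

$$
k_i'=(k_i-\lambda)w_i,\qquad w_i'=w_i^2+\lambda k_i+c,\qquad \lambda=-\tfrac13\sum_i k_i . \tag{3}
$$

Put $W=\sum_i w_i$ and $Lu=u''-Wu'$. Since $\Delta\lambda=\operatorname{div}(e(\lambda)e)=L\lambda$, we also have

$$
\sum_i k_i^2=3\lambda^2+K,\qquad L\lambda=f(\lambda). \tag{4}
$$

Now (3) is an autonomous polynomial system in $(k_i,w_i)$. Extend our solution to its maximal interval $(\alpha,\beta)$. The extension is real analytic, so **the identities (4) hold on all of $(\alpha,\beta)$**. Only these functions are extended, not the hypersurface.

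It remains to show that $\lambda$ is constant for every maximal solution of (3) that satisfies (4). This class of solutions is invariant under

- translations of $t$;
- the sign change $(k_i,w_i)\mapsto(-k_i,w_i)$;
- the reversal $(k_i(t),w_i(t))\mapsto(k_i(-t),-w_i(-t))$.

We always take $0\in(\alpha,\beta)$.

## 3. Two lemmas

Summing the equations for $w_i'$ gives

$$
W'=\sum_i w_i^2-3\lambda^2+(n-1)c. \tag{5}
$$

Define the positive functions $x_i(t)=\exp\bigl(-\int_0^tw_i\bigr)$ and $V=\prod_i x_i$. Then

$$
(Vu')'=V\,Lu . \tag{6}
$$

By (3), we have $(k_i^2+w_i^2+c)'=2w_i(k_i^2+w_i^2+c)$ and $(\lambda-k_i)'=\lambda'+w_i(\lambda-k_i)$. Hence there are constants $E_i$ such that

$$
(k_i^2+w_i^2+c)\,x_i^2=E_i,\qquad \bigl((\lambda-k_i)x_i\bigr)'=\lambda'x_i . \tag{7}
$$

We will use the following observation twice.

> $(*)$ Suppose that $\lambda'(t_0)>0$, and that $L\lambda>0$ whenever $\lambda\ge\lambda(t_0)$. Then $V\lambda'$ is positive and increasing on $[t_0,\beta)$.

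Indeed, by (6), $V\lambda'$ would increase up to a first zero of $\lambda'$ after $t_0$, so there is no such zero.

**Lemma 1.** *The function $\lambda$ is bounded on $[0,\beta)$.*

*Proof.* Otherwise, after a sign change, $\lambda$ is unbounded above. Choose $t_0$ with $\lambda'(t_0)>0$ and $\lambda(t_0)>\sqrt{|K|+n|c|}$. Whenever $\lambda\ge\lambda(t_0)$, the identities (4) give $L\lambda>0$ and $|k_i|\le2\lambda$. By $(*)$, $\lambda'>0$ on $[t_0,\beta)$, and so $\lambda\to\infty$ as $t\to\beta$.

Fix $i$ and put $D=(\lambda-k_i)x_i$. On $[t_0,\beta)$ we have

$$
D'=\lambda'x_i>0,\qquad D\le3\lambda x_i .
$$

If $D\le0$ throughout, then $k_i\ge\lambda>0$. Otherwise, eventually $D>0$ and $D'/D\ge\lambda'/(3\lambda)$. Then $D\to\infty$, hence $\lambda x_i\to\infty$, and (7) gives

$$
\frac{k_i^2}{\lambda^2}\le\frac{E_i}{(\lambda x_i)^2}-\frac{c}{\lambda^2}\longrightarrow0 .
$$

In either case $\liminf_{t\to\beta}k_i/\lambda\ge0$. This holds for every $i$, which contradicts $\sum_i k_i/\lambda=-3$. ∎

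**Lemma 2.** *If $c>0$ or $\beta<\infty$, then $\int_0^\beta dt/V=\infty$.*

*Proof.* Since $x_i'=-w_ix_i$, (7) gives $(x_i')^2+cx_i^2\le E_i$. So $x_i$ and $x_i'$ are bounded on $[0,\beta)$: directly if $c>0$, and by Gronwall's inequality if $\beta<\infty$. Thus $V$ is bounded and Lipschitz. This settles the case $\beta=\infty$.

If $\beta<\infty$, each $x_i$ has a limit at $\beta$. If all these limits were positive, (7) would bound all $k_i$ and $w_i$, and the solution would extend past $\beta$. Hence $V\to0$, so $V\le C(\beta-t)$ for some constant $C$, and the integral diverges. ∎

## 4. Proof of the Theorem

Assume that $\lambda$ is nonconstant, so that $\lambda\lambda'\not\equiv0$.

### The case $c>0$

Let $F$ be a primitive of the polynomial $f$, let $\dot f$ be the derivative of $f$, and put

$$
P=\tfrac12(\lambda')^2-\tfrac1nF(\lambda).
$$

Below, $f$ and $\dot f$ are evaluated at $\lambda$. Differentiating $L\lambda=f$ gives $L(\lambda')=(W'+\dot f)\lambda'$. Therefore

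$$
L\bigl(\tfrac12(\lambda')^2\bigr)=(\lambda'')^2+(W'+\dot f)(\lambda')^2,\qquad L\bigl(F(\lambda)\bigr)=f^2+\dot f\,(\lambda')^2 .
$$

With (5), this yields

$$
LP=\Bigl[(\lambda'')^2+\sum_i(w_i\lambda')^2-\frac{f^2}{n}\Bigr]+\Bigl[\frac{n-1}{n}(\dot f+nc)-3\lambda^2\Bigr](\lambda')^2 .
$$

The first bracket is nonnegative by the Cauchy–Schwarz inequality, because $f=\lambda''-\sum_i w_i\lambda'$ is a sum of $n$ terms. For the second, (4) gives

$$
\dot f+nc=12\lambda^2+K=9\lambda^2+\sum_i k_i^2\ge9\lambda^2 .
$$

Since $\frac{n-1}{n}\ge\frac12$, we conclude that

$$
LP\ge(\lambda\lambda')^2. \tag{8}
$$

In particular, $P$ is nonconstant. After translating and possibly reversing $t$, we may assume $P'(0)>0$. By (6) and (8), $P'\ge P'(0)/V$ on $[0,\beta)$. Lemma 2 then gives $P\to\infty$ as $t\to\beta$.

By Lemma 1, $\lambda$ is bounded. Hence $|\lambda'|\to\infty$, which for a bounded function forces $\beta<\infty$. Near $\beta$, the derivative $\lambda'$ has a fixed sign, and

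$$
\bigl(\log|V\lambda'|\bigr)'=\frac{f(\lambda)}{\lambda'}
$$

is bounded. So $|\lambda'|\ge\delta/V$ near $\beta$ for some $\delta>0$. By Lemma 2, $\lambda$ is unbounded, which contradicts Lemma 1.

### The case $c\le0$

Here we finish as in [FHY]. By the symmetries, we may assume $\lambda(0)>0$ and $\lambda'(0)>0$. Whenever $\lambda>0$, (4) gives

$$
L\lambda=\lambda\Bigl(\lambda^2+\sum_i k_i^2-nc\Bigr)\ge\lambda^3 .
$$

By $(*)$, $\lambda'\ge\lambda'(0)/V>0$ on $[0,\beta)$. Lemmas 1 and 2 then force $\beta=\infty$.

By (5) and Lemma 1, $W'\ge W^2/(n-1)-C$ for some constant $C$. Thus $W'>0$ whenever $W$ is sufficiently negative, so $W\ge-b$ on $[0,\infty)$ for some constant $b$. It follows that

$$
(\lambda'+b\lambda)'\ge L\lambda\ge\lambda(0)^3>0 .
$$

Hence $\lambda'+b\lambda\to\infty$, which is impossible for a bounded function $\lambda$ on $[0,\infty)$.

### Conclusion

Both cases are contradictory, so $H$ is constant. If $H\ne0$, the first equation in (1) gives $nc=|A|^2>0$. ∎
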